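\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\atanh}{atanh}
\newcommand{\tr}{\textnormal{Tr}}
\newcommand{\ta}{\tilde a}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Genuine multipartite entanglement of arbitrarily many cavity modes at finite acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-uniform motion of a rigid cavity is known to create genuine multipartite entanglement among a fixed set of field modes when the acceleration is small. We solve the problem without this approximation for massless scalar and Dirac fields in $(1+1)$ dimensions. For a trajectory made of finitely many inertial and uniformly accelerated segments, the vacuum evolves into a state in which all modes below any sufficiently high cutoff are genuinely multipartite entangled, if and only if the trajectory lacks an exceptional discrete symmetry. The entanglement extends to any number of other cavities that were initially entangled with the moving one. We also determine the leading term of the genuine multipartite concurrence, both at small acceleration and at high frequency. At resonance the high-frequency term grows exponentially with the number of repetitions, for bosons and fermions alike, while the concurrence of any fixed set of scalar modes of mixed parity eventually decays to zero.
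\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum field in a rigid cavity is one of the simplest localized systems in which relativistic motion changes entanglement. When the worldtube is assembled from inertial and uniformly accelerated segments, each change of acceleration acts on the modes by a Bogoliubov transformation~\cite{BFL,FLBL}. These transformations entangle pairs of modes~\cite{FBLF}, and periodic motion amplifies the effect~\cite{BDLFL}; see Ref.~\cite{Thesis} for a survey.

Friis, Huber, Fuentes and Bruschi~\cite{FHFB} showed that such motion also creates \emph{genuine multipartite entanglement} (GME), among four modes in three cavities and among three modes in one cavity. For a massless scalar field they found a resonance at which their lower bound on the three-mode entanglement grows as $(Nh)^2$. Here $h$ is the cavity length times the acceleration and $N$ is the number of repetitions. Their analysis is perturbative and requires $Nh\ll1$.

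It has since been proved, following a conjecture of Ref.~\cite{Lesk}, that a bosonic Gaussian state is GME whenever it is entangled across every bipartition~\cite{Yang,SvL}. In particular, a connected graph of entangled Gaussian pairs certifies GME~\cite{SvL}. Together with Ref.~\cite{FBLF} this gives GME for larger, fixed sets of scalar modes, provided that $h$ is small enough. It does not decide which bipartitions are entangled at finite $h$. It also does not cover the non-Gaussian marginals of the multi-cavity setup, and the equivalence fails for fermions~\cite{FermiNet}. For cavities with resonantly vibrating walls, bipartite entanglement has been followed to long times~\cite{ADD,RHY,DLV}.

We therefore ask: \emph{Which trajectories, with no restriction on the accelerations or the number of segments, create GME among arbitrarily many modes? How large is this entanglement, and what becomes of the resonance when $Nh$ is not small?}

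We answer these questions for massless fields. In Sec.~\ref{sec:motion} we describe the motion by a circle map, as is customary for moving mirrors~\cite{Moore,LP}, and show that the jumps of its second derivative fix the pair correlations at high frequency. In Sec.~\ref{sec:multi} we prove that all modes below a high cutoff, together with any number of modes in other cavities, become GME unless the map has a discrete symmetry. In Sec.~\ref{sec:single} we compute the GME concurrence in a single cavity and follow the resonance of Ref.~\cite{FHFB} to all $N$ and $h$. The witness inequalities and the analytic estimates are derived in the appendices.

We work in $(1+1)$ dimensions with $\hbar=c=1$. The cavity has proper length $\delta$, and modes are labelled by their frequency in units of $\pi/\delta$. The symbol $O(x)$ stands for a quantity bounded by a constant times $|x|$, where the constant does not depend on the mode frequencies.

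\section{Cavity motion at finite acceleration}\label{sec:motion}

The moving cavity, called Rob's, is inertial in an in-region and an out-region. In between it follows finitely many segments. In each segment its centre has a constant proper acceleration $h/\delta$ for a proper time $\tau$. We allow the whole range $-2<h<2$ compatible with rigidity. With $\ell=2\atanh(h/2)$, the ratio of the distances of the right and left walls from the acceleration horizon is $e^{\ell}$.

\subsection{Scalar fields}

In an inertial cavity $0\le x\le\delta$ a massless Dirichlet field has the form $F(\pi(t+x)/\delta)-F(\pi(t-x)/\delta)$, where $F$ has period $2\pi$. Time evolution translates the argument of $F$. In an accelerated segment the metric is conformally flat in the boost parameter and the logarithm of the distance from the horizon. The field thus has the same form, with a function $F_{\rm acc}$ and with $\theta=\pi x/\delta$ replaced by
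\begin{equation}
\sigma(\theta)=\frac{\pi}{\ell}\ln\Bigl[1+(e^{\ell}-1)\frac{\theta}{\pi}\Bigr],\qquad 0\le\theta\le\pi .
\label{eq:sigma}
\end{equation}
We extend $\sigma$ to an odd function with $\sigma(\theta+2\pi)=\sigma(\theta)+2\pi$. Matching the field and its normal derivative at a switch gives $F=F_{\rm acc}\circ\sigma$. During the segment the argument of $F_{\rm acc}$ advances by $T=\pi h\tau/(\ell\delta)$. An inertial segment has $\sigma(\theta)=\theta$ and $T=\pi\tau/\delta$. Numbering the segments chronologically, the out-region function is $\tilde F=F\circ f$, where
\begin{equation}
f=f_1\circ f_2\circ\cdots,\qquad f_j(\theta)=\sigma_j^{-1}\bigl(\sigma_j(\theta)+T_j\bigr).
\label{eq:f}
\end{equation}
The current $\chi\propto F'$ therefore transforms as
\begin{equation}
\tilde\chi(\theta)=f'(\theta)^{\Delta}\,\chi(f(\theta))
\label{eq:chi}
\end{equation}
with $\Delta=1$. We normalize it so that $\chi=\sum_{k\ge1}\sqrt k\,(a_ke^{-ik\theta}+a_k^\dagger e^{ik\theta})$.

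\subsection{Dirac fields}

For the massless Dirac field we use the boundary conditions of Ref.~\cite{FLBL}, which are labelled by $s\in[0,1)$. Particles have frequencies $k\in\mathbb Z+s$, $k\ge0$, and antiparticles have frequencies $k\in\mathbb Z-s$, $k>0$. Up to a constant phase, the left-moving component at $\theta=\pi x/\delta$ and the right-moving component at $\theta=-\pi x/\delta$ join into one field,
\begin{equation}
\chi(\theta)=\sum_{\rm particles}a_ke^{-ik\theta}+\sum_{\rm antiparticles}a_k^\dagger e^{ik\theta}.
\end{equation}
The modes of the accelerated cavity are then $\sqrt{\sigma'}\,e^{\mp ik\sigma}$~\cite{FLBL}. Hence Eq.~(\ref{eq:chi}) holds with the same $f$ and with $\Delta=\frac12$.

We call two modes \emph{conjugate} if both are scalar, or if one is a particle and the other an antiparticle. The frequencies of conjugate modes add up to an integer. For both fields Eq.~(\ref{eq:chi}) gives $\ta_m=\sum_k(\alpha_{mk}a_k+\beta_{mk}a_k^\dagger)$ with
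\begin{equation}
\alpha_{mk}=\Bigl(\frac km\Bigr)^{\Delta-\frac12}I(m,-k),\qquad
\beta_{mk}=\Bigl(\frac km\Bigr)^{\Delta-\frac12}I(m,k),\qquad
I(m,k)=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,f'^{\Delta}e^{i(m\theta+kf)} .
\label{eq:bogo}
\end{equation}
In $\alpha_{mk}$ the mode $k$ has the same charge as $m$, and in $\beta_{mk}$ it is conjugate to $m$. This transformation is bounded and has a bounded inverse. Indeed, it is unitary for fermions, and for bosons it is composition with a bi-Lipschitz map on the Sobolev space $H^{1/2}$.

\subsection{Pair correlations}

Between consecutive multiples of $\pi$, $\theta$ is an affine function of $e^{\ell\sigma/\pi}$ or of $e^{-\ell\sigma/\pi}$. Each $f_j$, and hence $f$, is therefore an increasing $C^1$ map that consists of finitely many M\"obius pieces per period. On each piece $\gamma=f''/f'$ satisfies $\gamma'=\gamma^2/2$. We call the points $\theta_j\in[0,2\pi)$ at which $\gamma$ jumps \emph{kinks}, denote the jumps by $J_j$, and write
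\begin{equation}
d\gamma=dS+\tfrac12\gamma^2d\theta,\qquad dS=\sum_jJ_j\,\delta(\theta-\theta_j)\,d\theta,\qquad
P(p)=\sum_jJ_je^{ip\theta_j}\quad(p\in\mathbb Z).
\label{eq:P}
\end{equation}
The measure $dS$ is the Schwarzian derivative of $f$, familiar from the energy flux of moving mirrors~\cite{FD}. Integrating $d\gamma$ over a period gives
\begin{equation}
P(0)=-\frac12\int_0^{2\pi}\gamma^2d\theta ,
\label{eq:P0}
\end{equation}
so $P(0)\ne0$ unless $f$ is a translation.

Let $\ve=\sum_j|J_j|+|P(0)|$ be the total variation of $\gamma$ over a period, and let $\Lambda$ be the larger of $\max f'$ and $\max(1/f')$. We denote the pair correlations in the in-vacuum by $\mu_{mn}=\langle0|\ta_m\ta_n|0\rangle$. They vanish unless $m$ and $n$ are conjugate. In Appendix~\ref{app:bogo} we prove that
\begin{align}
\langle0|\ta_n^\dagger\ta_n|0\rangle&=\sum_k|\beta_{nk}|^2=O(\ve^2n^{-3}),\label{eq:number}\\
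\mu_{mn}&=-\frac{Q(m,n)}{2\pi}\,P(m+n)+O(\ve^2n^{-3}),\label{eq:mu}
\end{align}
for conjugate modes $m,n\ge\frac12$ with $\frac13\le m/n\le3$, where
\begin{equation}
Q(m,n)=\frac{\sqrt{mn}}{(m+n)^3}\quad\text{(scalar)},\qquad Q(m,n)=\frac{n-m}{2(m+n)^3}\quad\text{(Dirac)}.
\end{equation}
The constants are bounded by a fixed polynomial in $\ve$ and $\Lambda$. Any other fixed bound on $m/n$ would serve equally well.

These estimates replace the small-$h$ expansion. However violent the motion, the pair correlations at high frequency are of order $n^{-2}$, while the populations that compete with them are of order $n^{-3}$. Equation~(\ref{eq:number}) also shows that $\beta$ is Hilbert--Schmidt, so the transformation is implemented unitarily on Fock space~\cite{Shale}; see also Ref.~\cite{FLL}.

\section{Multi-cavity entanglement}\label{sec:multi}

Consider Rob's cavity together with a finite set of \emph{spectator} modes of the same kind of field in other, inertial cavities. This set may be empty. Every mode counts as a separate party. We assume that the initial state $\Psi$ is a finite superposition of in-region Fock states, of definite fermion parity, in which no non-empty set of spectators is in a pure state. Examples are the vacuum without spectators, and any number of Bell pairs that each link a spectator to one of Rob's modes. The case of two pairs is the three-cavity setup of Ref.~\cite{FHFB}.

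A pure state is \emph{bi-separable} if it factorizes across some cut $A|B$ of the parties into two non-empty sets. For fermions we form the tensor product by writing the creation operators of $A$ to the left of those of $B$, and we count $A|B$ and $B|A$ as different cuts. A \emph{decomposition} of a state $\rho$ is a probability measure on pure states with average $\rho$. We impose no superselection rule on decompositions, which only strengthens the claims of entanglement below. In the spirit of Ref.~\cite{LS}, let $w(\rho)$ be the supremum, over all decompositions, of the weight carried by bi-separable states. Every state in the closed convex hull of the bi-separable pure states has $w=1$, by Lemma~1 of Ref.~\cite{HSW}. Thus $w(\rho)<1$ implies GME.

We call a trajectory \emph{symmetric} if $f(\theta)-\theta$ has period $2\pi/q$ for some integer $q\ge2$, and \emph{asymmetric} otherwise. Let $\rho_M$ be the out-region state of the spectators and of all of Rob's modes with frequency at most $M$.

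\medskip\noindent\textbf{Result 1.} \emph{For every asymmetric trajectory, for both fields and for every $\Psi$ as above, $w(\rho_M)\to0$ as $M\to\infty$. In particular, $\rho_M$ is GME for all sufficiently large $M$. For a symmetric trajectory and the initial vacuum, $\rho_M$ is bi-separable for all large $M$.}
\medskip

The proof uses a witness that remains effective for many modes. For a finite set $W$ of Rob's modes define
\begin{equation}
\nu=\sum_{m\in W}\langle\ta_m^\dagger\ta_m\rangle,\qquad
d^2=\sum_{\{m,n\}\subset W}\bigl\langle(\ta_m\ta_n-\mu_{mn})^\dagger(\ta_m\ta_n-\mu_{mn})\bigr\rangle,\qquad
D=\min_{A|B}\Bigl(\sum_{m\in A,\,n\in B}|\mu_{mn}|^2\Bigr)^{1/2},
\label{eq:nudD}
\end{equation}
where the second sum runs over pairs of distinct modes and the minimum over cuts of $W$. A cut of a larger system \emph{splits} $W$ if it has modes of $W$ on both sides. Appendix~\ref{app:witness} shows that, in any decomposition, the weight $w_W$ of the states that factorize across a cut splitting $W$ obeys
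\begin{equation}
w_W\,D\le d+\nu/2 .
\label{eq:witness}
\end{equation}
We apply this to the \emph{window} $W(n)$ of all modes with frequency in $[n,3n]$. By Appendix~\ref{app:bogo}, the state $\Psi$ has $\nu=O(n^{-2})$ and $d=O(n^{-2})$ on this window. In this section constants may depend on $f$ and $\Psi$. We now assume that the trajectory is asymmetric and proceed in four steps.

\emph{Step 1: the integers $p$ with $P(p)\neq0$ have greatest common divisor one.} Otherwise $P$ vanishes outside $q\mathbb Z$ for some $q\ge2$, so $dS$ has period $2\pi/q$. Define $G$ by $G(f(\theta))=f(\theta+2\pi/q)$. It is increasing, $C^1$ and piecewise M\"obius, and
\begin{equation}
\frac{G''}{G'}(f(\theta))\,f'(\theta)=\gamma(\theta+2\pi/q)-\gamma(\theta)
\end{equation}
has no jumps. A M\"obius map is fixed by its value and first two derivatives at a point, so $G$ is a single M\"obius map. It is finite on the whole real line and therefore affine. Its $q$-th iterate is translation by $2\pi$, so $G$ is translation by $2\pi/q$. This contradicts asymmetry.

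Since $P(-p)=P(p)^*$, we can now write $1=p_1+\dots+p_L$ with non-zero integers $p_i$, possibly repeated, such that $P(p_i)\ne0$. By Eq.~(\ref{eq:P0}) also $P(0)\ne0$.

\emph{Step 2: on $W(n)$ we have $D\ge c\,n^{-3/2}$ for some $c>0$ and all large $n$.} Let $2c_0$ be the smallest of $|P(0)|$ and the $|P(p_i)|$. The function $P$ is almost periodic, so by Bohr's theorem the set
\begin{equation}
\mathcal B=\{b\in\mathbb Z:\ |P(p+b)-P(p)|\le c_0\ \text{for all }p\}
\end{equation}
has bounded gaps. Call two conjugate modes $m,m'\in W(n)$ a \emph{strong pair} if $|m-m'|\ge n/4$ and $|P(m+m')|\ge c_0$. By Eq.~(\ref{eq:mu}), strong pairs have $|\mu_{mm'}|\ge c_1n^{-2}$ for large $n$, with $c_1>0$.

Fix $m\in W(n)$. The frequencies in $[n,3n]$ at distance at least $n/2$ from $m$ contain an interval of length $n/2$. This interval holds at least $c_2n$ conjugate modes $m'$ with $m+m'\in\mathcal B$, where $c_2>0$. For large $n$, each of them forms a strong pair with $m$ and with every mode $m\pm p_i\in W(n)$ of the same charge as $m$. A cut that separates $m$ from one of the $m\pm p_i$ is thus crossed by at least $c_2n$ strong pairs.

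Suppose instead that the cut separates no two such modes. If $m$ is farther than $\sum_i|p_i|$ from both ends of the window, the steps $p_1,\dots,p_L$ lead from $m$ to $m+1$ inside it. Repeated steps $\pm p_1$ carry every other mode into this middle range. All modes of one charge then lie on the same side. For the scalar field this is impossible. For the Dirac field the cut must separate particles from antiparticles, and is again crossed by at least $c_2n$ strong pairs. In all cases $D^2\ge c_1^2c_2\,n^{-3}$, and Eq.~(\ref{eq:witness}) yields
\begin{equation}
w_{W(n)}=O(n^{-1/2}).
\label{eq:window}
\end{equation}

\emph{Step 3: $\Psi$ does not factorize between any non-empty finite set $A$ of out-region parties and all remaining modes.} If $A$ contains only spectators, this is our assumption. Otherwise suppose that $\Psi$ factorizes, and let $\mathcal L$ be the span of $\ta_m$ and $\ta_m^\dagger$ over Rob's modes in $A$. Put $\Gamma(X,Y)=\langle XY\rangle-\langle X\rangle\langle Y\rangle$, and let $[X,Y]_\mp$ be the commutator for bosons and the anticommutator for fermions. This bracket is a non-degenerate bilinear form on the finite-dimensional space $\mathcal L$. Hence there are $0\ne X\in\mathcal L$ and $\lambda\in\mathbb C$ with
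\begin{equation}
\Gamma(X,Y)=\lambda\,[X,Y]_\mp
\label{eq:eigen}
\end{equation}
for all $Y\in\mathcal L$. Both sides vanish if $Y$ is a ladder operator of any other out-mode. For fermions this uses the fact that each factor of $\Psi$ has definite parity. Both sides are also continuous in the $\ell^2$ norm of the coefficients of $Y$, so Eq.~(\ref{eq:eigen}) holds for $Y=a_k$ and $Y=a_k^\dagger$.

Write $X=\sum_k(x_ka_k+y_ka_k^\dagger)$. For all but finitely many $k$ we have $a_k\Psi=0$, and Eq.~(\ref{eq:eigen}) becomes $\lambda y_k=0$ and $(1-\lambda)x_k=0$. Therefore $X$ contains only finitely many in-region annihilation operators, or only finitely many creation operators.

For the scalar field, $X=\int_0^{2\pi}\zeta\tilde\chi\,d\theta$, where $\zeta\neq0$ is a finite sum of exponentials $e^{i\omega\theta}$ without constant term. For the Dirac field, $X$ is one such integral plus the adjoint of another, and a constant term is possible if $s=0$. The two parts involve disjoint sets of in-region operators, so we may keep a non-zero one and take its adjoint if necessary. With $g=f^{-1}$,
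\begin{equation}
\int\zeta\tilde\chi\,d\theta=\int U\chi\,dx,\qquad U(x)=g'(x)^{1-\Delta}\,\zeta(g(x)),
\end{equation}
and the Fourier series of $U$ terminates on one side. It converges absolutely because $U$ is Lipschitz. So $U$ extends continuously to a function that is holomorphic in the upper or the lower half-plane.

For each M\"obius piece $g_j$ of $g$, the function $U_j=(g_j')^{1-\Delta}\zeta\circ g_j$ is holomorphic in the plane except at the pole of $g_j$; note that $\sqrt{g_j'}$ is rational. If this pole is finite, $U_j$ is singular there. The singularity is essential if $\zeta$ is not constant, and it is a pole in the remaining Dirac case. Since $U=U_j$ on a real interval, the reflection principle gives $U=U_j$ in the half-plane. All $U_j$ therefore coincide, and all $g_j$ have the same pole, finite or infinite. But a M\"obius map is fixed by its pole together with its value and slope at a point. Adjacent pieces thus agree and $f$ has no kinks, contradicting $P(0)\ne0$.

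\emph{Step 4: conclusion.} Fix a large $n_0$ and take any decomposition of $\rho_M$ with $M>6n_0$. Consider the windows $W(n_j)$ with $n_j=2^{-j}M/3\ge n_0$, $j\geq0$. Consecutive windows overlap, and together they cover $[2n_0,M]$. Summing Eq.~(\ref{eq:window}) as a geometric series, the states that factorize across a cut splitting one of them have total weight $O(n_0^{-1/2})$, uniformly in $M$.

Every other cut has one side $A$ that consists of spectators and of modes below $2n_0$. There are finitely many such sets, independently of $M$. By Step~3, the squared Schmidt coefficients of $\Psi$ between any of them and the rest are at most some $\lambda_0<1$. Regard states of the retained modes as states of the full system in which the modes above $M$ are empty. A state that factorizes across one of these cuts then has squared overlap at most $\lambda_0$ with $\Psi$. Let $\Psi_M$ be the component of $\Psi$ with no particles above $M$. Since $\rho_M\ge|\Psi_M\rangle\langle\Psi_M|$, the weight $w'$ of these states obeys
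\begin{equation}
\|\Psi_M\|^4\le\langle\Psi|\rho_M|\Psi\rangle\le1-w'(1-\lambda_0).
\end{equation}
As $\|\Psi_M\|\to1$, we obtain $\limsup_Mw(\rho_M)=O(n_0^{-1/2})$. Letting $n_0\to\infty$ proves the first part of Result~1.

For a symmetric trajectory, shifting $\theta$ by $2\pi/q$ shows that $I(m,k)=0$ unless $m+k\in q\mathbb Z$. Consider the scalar modes in $q\mathbb Z$, or the particles in $q\mathbb Z+s$ together with the antiparticles in $q\mathbb Z-s$. These modes do not mix with the others, so the in-vacuum factorizes between the two classes. This completes the proof.

\medskip
Symmetric trajectories are exceptional. \emph{Whatever the earlier motion, the trajectory is asymmetric for all but finitely many values, modulo $2\pi$, of the shift $T$ of the last accelerated segment.} To see this, drop the final coasting, which does not affect symmetry, and write $f(\theta)=G(\sigma(\theta)+T)$. Here $G$ is independent of $T$ and is analytic outside a finite set $Z$ of points per period. The kinks of $f$ lie among $0$, $\pi$ and the points $\sigma^{-1}(z-T)$ with $z\in Z$. Exclude the finitely many $T$ for which one of the latter is a multiple of $2\pi/q$ for some $q\le|Z|+2$. The jumps at $0$ and $\pi$ are then those of $\sigma''/\sigma'$, namely $-2(e^\ell-1)/\pi$ and $2(1-e^{-\ell})/\pi$. A symmetry of order $q$ would repeat the kink at $0$ at every multiple of $2\pi/q$. This forces $q\le|Z|+2$ and then $q=2$, which is impossible because the two jumps have opposite signs.

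\section{Single-cavity entanglement}\label{sec:single}

We now take Rob's cavity alone, initially in the vacuum, and quantify the entanglement. The GME concurrence~\cite{Ma} of a pure state is $C(\psi)=\min_{A|B}\sqrt{2(1-\tr\rho_A^2)}$. For a mixed state it is the infimum of the average of $C$ over all decompositions. This is the measure that the bosonic witnesses of Ref.~\cite{FHFB} bound from below. For the reduced state $\rho_W$ of a finite set $W$ of modes, Appendix~\ref{app:witness} gives the two-sided bound
\begin{equation}
|C(\rho_W)-2D|\le2(d+\nu+\nu D).
\label{eq:twosided}
\end{equation}

Let $W$ consist of $r\ge2$ modes with frequencies in $[n,3n]$, where $n\ge\frac12$. In the vacuum $d\le\nu$ (Appendix~\ref{app:bogo}), and $\nu=O(r\ve^2n^{-3})$ by Eq.~(\ref{eq:number}). A cut is crossed by at most $r^2/4$ pairs, so replacing $\mu_{mn}$ by its leading term changes $D$ by $O(r\ve^2n^{-3})$. Finally $D=O(1)$, because $r=O(n)$. This proves the following.

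\medskip\noindent\textbf{Result 2.} \emph{For every trajectory and for both fields,}
\begin{equation}
C(\rho_W)=\frac1\pi\min_{A|B}\Bigl(\sum_{\substack{m\in A,\ m'\in B\\ \text{conjugate}}}Q(m,m')^2\,|P(m+m')|^2\Bigr)^{1/2}+O(r\ve^2n^{-3}),
\label{eq:C}
\end{equation}
\emph{with a constant that is bounded by a fixed polynomial in $\ve$ and $\Lambda$.}
\medskip

The first term scales as $\ve n^{-2}$. The formula is therefore useful both for small accelerations at fixed frequency and for high frequencies at fixed acceleration.

We apply it to $N$ segments with acceleration parameter $h>0$, separated by $N-1$ inertial segments, all with $T=\pi$. Their proper durations are $\delta\ell/h$ and $\delta$ respectively. To first order in $h$ this is the mode-independent resonance of Ref.~\cite{FHFB}, with period $2\delta$. The total rapidity gained is
\begin{equation}
\eta=N\ell=2N\atanh(h/2).
\end{equation}
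Let $f_\eta$ be the odd map that commutes with translation by $2\pi$ and satisfies
\begin{equation}
f_\eta(\pi u)=\frac{\pi e^\eta u}{1+(e^\eta-1)u},\qquad0\le u\le1 .
\label{eq:feta}
\end{equation}
Equation~(\ref{eq:sigma}) gives $\sigma^{-1}(\pi-\sigma(\theta))=\pi-f_\ell(\theta)$ on $[0,\pi]$, so an accelerated segment acts as $\theta\mapsto f_\ell(\theta)+\pi$. The map $f_\eta$ multiplies $u/(1-u)$ by $e^\eta$, so the $N$-th iterate of $f_\ell$ is $f_\eta$. The whole trajectory is thus described exactly by $f=f_\eta+(2N-1)\pi$. Its only kinks are at $0$ and $\pi$, with jumps $-4(e^\eta-1)/\pi$ and $4(1-e^{-\eta})/\pi$. Hence
\begin{equation}
P(p)=-\frac8\pi\times\begin{cases}\sinh\eta,&p\text{ odd},\\ \cosh\eta-1,&p\text{ even},\end{cases}
\qquad\ve=\frac8\pi(e^\eta-1),\qquad\Lambda=e^\eta .
\label{eq:Pres}
\end{equation}
The two jumps differ, so the trajectory is asymmetric and Result~1 holds for every $N$ and $h$.

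\subsection{Scalar fields}

For the modes $(1,2,3)$ and small $\eta\approx Nh$, Eq.~(\ref{eq:C}) gives
\begin{equation}
C=\frac{8\sqrt6}{125\pi^2}\,\eta+O(\eta^2).
\end{equation}
The three-mode entanglement is thus of first order in $Nh$, one order larger than the lower bound of Ref.~\cite{FHFB}. Outside this regime the resonance behaves as follows.

\medskip\noindent\textbf{Result 3.} \emph{There are absolute constants $K$ and $c$, and constants $K_r$ depending only on $r$, such that the following hold on the resonant trajectory.}

\emph{(i) For $2\le r\le n$, the modes $n,\dots,n+r-1$ have}
\begin{equation}
C=\frac{1+E}{\pi^2n^2}\sqrt{\lfloor r/2\rfloor\sinh^2\eta+(\lceil r/2\rceil-1)(\cosh\eta-1)^2},\qquad|E|\le\frac{K_re^{c\eta}}{n}.
\label{eq:growth}
\end{equation}

\emph{(ii) Every finite set of two or more consecutive modes whose lowest frequency exceeds $K\eta^2e^{c\eta}$ is GME.}

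\emph{(iii) For every fixed finite set $W$ that contains both even and odd modes, $C(\rho_W)\to0$ as $\eta\to\infty$.}
\medskip

By Eq.~(\ref{eq:Pres}), any polynomial in $\ve$ and $\Lambda$ is bounded by a multiple of $e^{c\eta}$, and $\ve/2\le|P(p)|\le\ve$ for odd $p$. For (i), note that $Q=[1+O(r/n)]/(8n^2)$ for all pairs. Up to a common factor, the weights $|P|^2$ are those of the complete graph with weight $(\cosh\eta-1)^2$, plus those of the complete bipartite graph between even and odd modes with the positive weight $\sinh^2\eta-(\cosh\eta-1)^2$. Every cut is crossed by at least $r-1$ edges of the first graph and $\lfloor r/2\rfloor$ edges of the second. Isolating one mode of the larger parity class attains both bounds, and Eq.~(\ref{eq:growth}) follows from Eq.~(\ref{eq:C}).

For (ii), let the set be $\{n_1,\dots,M\}$. Intersect it with the intervals $[n,2n]$, where $n=2^jn_1<M$. Consecutive pieces share a mode, so every cut splits a piece. Consider a piece with $r\le2n$ modes. If $n$ exceeds a suitable multiple of $\ve e^{c\eta}$, the error in Eq.~(\ref{eq:mu}) is less than half the leading term for all pairs of opposite parity. Then $D$ is at least a fixed multiple of $\ve\sqrt r\,n^{-2}$, and Eq.~(\ref{eq:witness}) gives $w_W=O(\ve n^{-1/2})$. The sum over all pieces is $O(\ve n_1^{-1/2})$. After enlarging $c$, the hypothesis of (ii) with $K$ large makes this sum less than one. Since $n\ge\sqrt{n_1}$, it also implies the condition on $n$ used above. Part (iii) is proved in Appendix~\ref{app:limit}.

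Part (i) shows that the enhancement is exponential in $N$ throughout the range $1\ll e^{c\eta}\ll n$. Part (ii) shows that one small value of $Nh$ makes \emph{all} sets of consecutive modes GME, regardless of their size. By part (iii), the growth found in Ref.~\cite{FHFB} for a fixed triple is eventually reversed.

\subsection{Dirac fields}

Take two particle modes $m_1,m_2$ and an antiparticle mode $n$ of comparable frequencies, with $m_1+n$ and $m_2+n$ odd. For small $h$ these are the triples that form a $W$ state in Ref.~\cite{FHFB}. The two particles are not conjugate, so the minimal cut isolates one of them. On the resonant trajectory Eq.~(\ref{eq:C}) becomes
\begin{equation}
C=\frac{4\sinh\eta}{\pi^2}\,\min_{i=1,2}\frac{|m_i-n|}{(m_i+n)^3}+O(\ve^2n^{-3}).
\end{equation}
The first term dominates at high frequency when the ratios $m_i/n$ stay away from one. The exponential enhancement is therefore not restricted to bosons. The exclusion principle does not interfere with it, because the populations of these modes remain small.

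\section{Conclusions}\label{sec:conclusions}

We have characterized the piecewise uniformly accelerated trajectories that turn the vacuum of a massless cavity field into a GME state of all modes below a high cutoff. The only obstruction is a discrete symmetry of the circle map. Without that symmetry the conclusion holds for bosons and fermions, for non-Gaussian initial states and for any number of entangled spectator cavities, and the bi-separable weight tends to zero as the cutoff grows. The leading term of the GME concurrence is a minimal cut in a graph whose weights are read off from the kinks of the map. For the resonance of Ref.~\cite{FHFB} this gives linear growth at small $Nh$ and exponential growth at high frequency, while fixed sets of scalar modes of mixed parity ultimately lose their GME.

Three limitations should be kept in mind. We rely on conformal invariance, so massive fields and transverse momenta, which the perturbative treatment can accommodate, are not covered. The $n^{-2}$ correlations come from the sudden switches of the model, and smooth switching would require a separate analysis at high frequency. Finally, Step~3 is qualitative, so Result~1 does not provide an explicit value of the cutoff.

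\appendix

\section{Witness inequalities}\label{app:witness}

For a normalized vector $\psi$ let $\nu_\psi$ and $d_\psi$ be the quantities in Eq.~(\ref{eq:nudD}), evaluated in $\psi$ with the same numbers $\mu_{mn}$. In any decomposition the average of $\nu_\psi$ is $\nu$, and the average of $d_\psi$ is at most $d$. For a cut $A|B$ of $W$, let $N_A$ and $N_B$ be the particle numbers on the two sides, and let $D_{AB}\ge D$ be the expression minimized in Eq.~(\ref{eq:nudD}). For both statistics $\langle N_AN_B\rangle_\psi=\sum_{m\in A,n\in B}\|\ta_m\ta_n\psi\|^2$, so the triangle inequality gives
\begin{equation}
\bigl|\langle N_AN_B\rangle_\psi^{1/2}-D_{AB}\bigr|\le d_\psi .
\label{eq:triangle}
\end{equation}

\medskip\noindent\textbf{Bi-separable weight.} Suppose that $\psi$ factorizes across a cut that induces $A|B$ on $W$. Then $\langle N_AN_B\rangle_\psi=\langle N_A\rangle_\psi\langle N_B\rangle_\psi\le\nu_\psi^2/4$, and hence $D\le d_\psi+\nu_\psi/2$. Averaging over the decomposition gives Eq.~(\ref{eq:witness}). The idea of comparing pair correlations with populations is that of the Hillery--Zubairy criterion~\cite{HZ}.

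\medskip\noindent\textbf{Concurrence.} Now let $\psi$ be a state of $W$ alone. Its concurrence across $A|B$ has the two-copy form $C_{AB}=\|(1-\Sigma)\,\psi\otimes\psi\|$, where $\Sigma$ swaps the two copies of $A$~\cite{MKB}. Write $\psi=z\Omega+\xi$, where $\Omega$ is the out-vacuum of $W$ and $\xi\perp\Omega$. Then $\|\xi\|^2=1-|z|^2\le\nu_\psi$.

Let $\xi_{AB}$ be the component of $\xi$ with particles on both sides. The other components contribute to $\Omega\otimes\xi+\xi\otimes\Omega$ only terms that are invariant under $\Sigma$. The vectors $\Omega\otimes\xi_{AB}$ and $\xi_{AB}\otimes\Omega$ and their images under $\Sigma$ are mutually orthogonal. Since $\|(1-\Sigma)\,\xi\otimes\xi\|\le2\nu_\psi$, we obtain
\begin{equation}
\bigl|C_{AB}-2|z|\,\|\xi_{AB}\|\bigr|\le2\nu_\psi .
\end{equation}
By Eq.~(\ref{eq:triangle}), $\|\xi_{AB}\|\le\langle N_AN_B\rangle_\psi^{1/2}\le D_{AB}+d_\psi$. On the other hand,
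\begin{equation}
\|\xi_{AB}\|\ge\Bigl(\sum_{m\in A,\,n\in B}|\langle\Omega|\ta_m\ta_n\psi\rangle|^2\Bigr)^{1/2}\ge|z|D_{AB}-d_\psi .
\end{equation}
Minimizing over cuts gives
\begin{equation}
2(1-\nu_\psi)D-2d_\psi-2\nu_\psi\le C(\psi)\le2D+2d_\psi+2\nu_\psi .
\end{equation}
The average over any decomposition yields Eq.~(\ref{eq:twosided}).

\section{Estimates for the Bogoliubov coefficients}\label{app:bogo}

Since $\gamma=(\ln f')'$ has zero mean, $|\gamma|\le\ve$. The measures $|dS|$ and $\gamma^2d\theta$ have masses at most $\ve$ and $2\ve$, and $\gamma^2$ has variation at most $2\ve^2$. The vacuum estimates below use only these bounds and $\Lambda^{-1}\le f'\le\Lambda$, so their constants are polynomial in $\ve$ and $\Lambda$.

\medskip\noindent\textbf{Populations.} Let $n\ge\frac12$, $k\ge0$ and $n+k\in\mathbb Z$. The phase $\Phi=n\theta+kf$ has $\Phi'>0$, and $e^{i\Phi}$ is periodic. Put $z=kf'/n$. A direct calculation gives
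\begin{equation}
\frac1{\Phi'}\Bigl(\frac{f'^\Delta}{\Phi'}\Bigr)'=\frac{f'^\Delta\gamma\,R(z)}{n^2},\qquad R(z)=\frac{\Delta-(1-\Delta)z}{(1+z)^3}.
\end{equation}
Integrating by parts twice and using Eq.~(\ref{eq:P}), we find the exact formula
\begin{equation}
I(n,k)=-\frac1{2\pi n^2}\int e^{i\Phi}f'^\Delta\bigl[R(z)\,dS+R_1(z)\,\gamma^2d\theta\bigr],\qquad R_1=(\Delta+\tfrac12)R+zR'.
\label{eq:exact}
\end{equation}
The derivation also applies with $k$ negative, as long as $2\Lambda|k|\le n$. For $z\ge0$, both $R$ and $R_1$ are bounded by a multiple of $(1+z)^{-2\Delta-1}$. Hence $I(n,k)=O\bigl(\ve n^{-2}(1+k/n)^{-2\Delta-1}\bigr)$ for $k\ge0$. Summation over $k$ gives Eq.~(\ref{eq:number}), and also
\begin{equation}
\sum_{k\ge0}|I(n,k)|=O(\ve/n).
\label{eq:l1}
\end{equation}

\medskip\noindent\textbf{Pair correlations.} Insert Eq.~(\ref{eq:exact}) into $\mu_{mn}=\sum_k\alpha_{mk}\beta_{nk}$. With $H=z^{2\Delta-1}R$ and $H_1=z^{2\Delta-1}R_1$,
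\begin{equation}
\mu_{mn}=-\frac{(m/n)^{\frac12-\Delta}}{2\pi n^2}\int e^{in\theta}f'^{\,1-\Delta}\sum_kI(m,-k)\,e^{ikf}\bigl[H(z)\,dS+H_1(z)\,\gamma^2d\theta\bigr],
\label{eq:muexact}
\end{equation}
where $k$ runs over the modes with the charge of $m$. A change of variables in Eq.~(\ref{eq:bogo}) shows that
\begin{equation}
\sum_{k\in m+\mathbb Z}I(m,-k)\,e^{ikx}=g'(x)^{1-\Delta}e^{img(x)}=:U(x).
\end{equation}
This series converges absolutely, which justifies exchanging sums and integrals.

Multiply $H$ by a fixed smooth function that equals one for $z\ge0$ and zero for $z\le-\frac12$. Since $H$ is rational and decays as $z^{-2}$, the product and all its derivatives are integrable. It can therefore be written as $\int\kappa(v)e^{izv}dv$ with $\int(1+v^2)|\kappa|\,dv<\infty$. By Eq.~(\ref{eq:l1}), extending the sum over $k$ to all of $m+\mathbb Z$ changes it by $O(\ve/n)$. Thus
\begin{equation}
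\sum_kI(m,-k)\,e^{ikf}H(kf'/n)=\int\kappa(v)\,U(f+vf'/n)\,dv+O(\ve/n).
\end{equation}
Because $g''=O(\ve)$, we have $g(f+vf'/n)=\theta+v/n+O(\ve v^2/n^2)$ and $g'(f+vf'/n)=1/f'+O(\ve|v|/n)$ for all $v$. For $\frac13\le m/n\le3$ it follows, uniformly in $\theta$, that
\begin{equation}
f'^{\,1-\Delta}\sum_kI(m,-k)\,e^{ikf}H(kf'/n)=e^{im\theta}H(m/n)+O(\ve/n).
\end{equation}
The same holds for $H_1$. The integral in Eq.~(\ref{eq:muexact}) therefore equals
\begin{equation}
H(m/n)\,P(m+n)+H_1(m/n)\int e^{i(m+n)\theta}\gamma^2d\theta+O(\ve^2/n).
\end{equation}
One integration by parts shows that the middle term is $O(\ve^2/n)$ as well. Finally, $(m/n)^{\frac12-\Delta}n^{-2}H(m/n)=Q(m,n)$, which proves Eq.~(\ref{eq:mu}).

\medskip\noindent\textbf{Fluctuations.} Write $\ta_m=A_m+B_m$ with $A_m=\sum_k\alpha_{mk}a_k$ and $B_m=\sum_k\beta_{mk}a_k^\dagger$. Since $[A_m,B_n]_\mp=\mu_{mn}$,
\begin{equation}
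\ta_m\ta_n-\mu_{mn}=A_mA_n+B_mA_n\pm B_nA_m+B_mB_n .
\label{eq:normal}
\end{equation}
On the in-vacuum only the last term survives. Its squared norm is at most $2\langle\ta_m^\dagger\ta_m\rangle\langle\ta_n^\dagger\ta_n\rangle$, and summing over pairs gives $d\le\nu$.

A general $\Psi$ has a bounded number of particles in finitely many in-modes $k$. Only these $k$ contribute to the operators $A_m$ and $A_n$ in Eq.~(\ref{eq:normal}) when it acts on $\Psi$. For them Eq.~(\ref{eq:exact}) gives $\alpha_{mk}=O(m^{-2})$ at large $m$. By Eq.~(\ref{eq:number}), $B_m$ has norm $O(m^{-3/2})$ on vectors with a bounded number of particles. Hence $\|\ta_m\Psi\|=O(m^{-3/2})$ and $\|(\ta_m\ta_n-\mu_{mn})\Psi\|=O\bigl((mn)^{-3/2}\bigr)$. The window $W(n)$ has $O(n)$ modes, so on it $\nu=O(n^{-2})$ and $d=O(n^{-2})$.

\section{Many repetitions at resonance}\label{app:limit}

We prove Result~3(iii). The additive constant in $f$ only changes the phases of the in-modes, so we take $f=f_\eta$ and put $\lambda=e^\eta\ge2$. For $m>0$ let $X_m=\sqrt m\,\ta_m$ and $X_{-m}=X_m^\dagger$. The state $\rho_W$ is Gaussian, with zero mean and covariances
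\begin{equation}
V_{mn}=\langle X_mX_n^\dagger+X_n^\dagger X_m\rangle=\sum_{k\ne0}|k|\,I(m,-k)\,I(n,-k)^*,\qquad m,n\in\mathbb Z\setminus\{0\}.
\end{equation}
Inverting Eq.~(\ref{eq:feta}) gives
\begin{equation}
g(\pi+\pi y/\lambda)=\pi+\frac{\pi y}{1+(1-1/\lambda)|y|},\qquad|y|\le\lambda .
\end{equation}
Let $u_{m,\lambda}(y)=e^{img(\pi+\pi y/\lambda)}-1$ on this interval and zero outside it. This function is continuous. With a hat denoting the Fourier transform, $I(m,-k)=(-1)^k\hat u_{m,\lambda}(\pi k/\lambda)/(2\lambda)$ for $k\ne0$. Hence $4\pi^2V_{mn}$ is a Riemann sum, with spacing $\pi/\lambda$, of the function $|\omega|\,\hat u_{m,\lambda}(\omega)\hat u_{n,\lambda}(\omega)^*$.

For fixed $m$, the derivatives $u_{m,\lambda}'$ have zero integral and uniformly bounded variation, and they are uniformly bounded by a multiple of $(1+|y|)^{-2}$. Using $|e^{i\omega y}-1|\le2|\omega y|^{1/2}$, their Fourier transforms are bounded by a multiple of $\min(|\omega|^{1/2},|\omega|^{-1})$. The summand is thus dominated by a multiple of $\min(1,|\omega|^{-3})$. Moreover, $u_{m,\lambda}'$ converges in $L^1$ to the derivative of
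\begin{equation}
u_m(y)=(-1)^m\exp\Bigl(\frac{i\pi my}{1+|y|}\Bigr)-1 ,
\end{equation}
so these Fourier transforms converge uniformly. Dominated convergence and Plancherel's theorem give
\begin{equation}
\lim_{\lambda\to\infty}V_{mn}=\frac1{4\pi^2}\int|\omega|\,\hat u_m\hat u_n^*\,d\omega
=\frac1{4\pi^2}\iint\frac{[u_m(y)-u_m(y')]\,[u_n(y)-u_n(y')]^*}{(y-y')^2}\,dy\,dy' .
\end{equation}
The substitution $y\to-1/y$, $y'\to-1/y'$ preserves the measure $dy\,dy'/(y-y')^2$ and multiplies $u_m+1$ by $(-1)^m$. The limit therefore vanishes when $m+n$ is odd.

The characteristic function of $\rho_W$ thus converges pointwise to that of a Gaussian state $\rho_\infty=\rho_{\rm even}\otimes\rho_{\rm odd}$. By the quantum L\'evy continuity theorem~\cite{CH}, $\rho_W$ converges to $\rho_\infty$ weakly, and hence in trace norm because the limit is a state. Let $e_i$ be a product eigenbasis of $\rho_\infty$. The unnormalized vectors $\psi_i=\sqrt{\rho_W}\,e_i$ decompose $\rho_W$, and the vectors $\varphi_i=\sqrt{\rho_\infty}\,e_i$ are products. A unit vector has concurrence at most twice its distance from any multiple of a product vector. The Cauchy--Schwarz and Powers--St{\o}rmer~\cite{PS} inequalities now give
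\begin{equation}
C(\rho_W)\le2\sum_i\|\psi_i\|\,\|\psi_i-\varphi_i\|\le2\bigl\|\sqrt{\rho_W}-\sqrt{\rho_\infty}\bigr\|_2\le2\|\rho_W-\rho_\infty\|_1^{1/2}\longrightarrow0 .
\end{equation}

\end{document}
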